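# Prony's problem in every dimension from O(N log N) samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $s$, there is a set of $O(N\log N)$ points of $\mathbb N_0^s$ whose samples determine every exponential sum in $s$ variables with at most $N$ terms. The set is chosen in advance, and no genericity or separation is assumed. The best previous bound was $O(N\log^{s-1}N)$. Our set is random, and the order $N\log N$ is optimal for independent, identically distributed sample points.

## 1. Introduction

An *exponential sum* on $\mathbb Z^s$ is a function
$$f(a)=\sum_{x\in X}c_x\,x^a,\qquad x^a=x_1^{a_1}\cdots x_s^{a_s},$$
where $X\subset(\mathbb C^*)^s$ is a finite set of *nodes* and each $c_x$ is nonzero. The pairs $(x,c_x)$ are its *terms*. Prony's problem is to determine a sum with at most $N$ terms from its values on a set that depends only on $s$ and $N$.

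### Previous results

For $s=1$, Prony's method uses $2N$ samples. In general dimension, Sauer [9] proved that $(s+1)N^2\log^{2s-2}N$ samples suffice. He also proved that the monomials in the hyperbolic cross $\{a:\prod(a_i+1)\le N\}$ interpolate at any $N$ points.

Diederichs, Kolountzakis and Papageorgiou [5] observed that interpolation at any $2N$ points implies uniqueness for $N$-term sums. This gives
$$O_s(N\log^{s-1}N)$$
samples, the best bound known to me. The bound $O(N\log N)$ quoted in [8], and extended there to bivariate exponential polynomials, is the case $s=2$.

Smaller bounds are known in other models. If sample points may depend on earlier values, $O_s(N)$ samples suffice [4]. If the nodes lie in a known finite group of order $n$, then $O(N\log(2N)\log(2en/N))$ samples suffice [3]. That bound is not uniform over all nodes.

### New results

**Theorem 1.** For every $s$ there is a constant $C_s$ such that, for every $N\ge2$, some set $A\subset\mathbb N_0^s$ with
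$$|A|\le C_s\,N\log N$$
has the following property. Any two exponential sums with at most $N$ terms each that agree on $A$ are equal.

This improves the known bound for every $s\ge3$. It follows from a stronger statement about random samples. Write $[M]=\{0,\dots,M-1\}$.

**Theorem 2.** Let $k$ be sufficiently large in terms of $s$, and put $M=k^{10}$. The following holds for all but finitely many positive integers $Q$, with a constant $C$ depending only on $s$.

Let $m\ge Ck\log k$, and choose $a_1,b_1,\dots,a_m,b_m$ independently and uniformly from $[M]^s$. With probability at least $1-2e^{-m/(32k)}$, every nonzero exponential sum $f$ with at most $k$ terms satisfies
$$\#\{i: f(a_i+Qb_i)\ne0\}>\frac{m}{4k}.$$

Taking $k=2N$ shows that an $N$-term sum remains determined even if $m/(16N)$ of its samples are corrupted. Section 6 shows that both $k\log k$ and $m/k$ have the optimal order in Theorem 2, whatever distribution is used for the sample points.

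**Corollary 3.** There is a space spanned by $O_s(N\log N)$ monomials that interpolates arbitrary data at any $N$ points of $\mathbb C^s$.

Thus the minimality of the hyperbolic cross in [9] depends on the degree-reduction hypothesis made there. For $s\ge3$, even its order of magnitude is not minimal without that hypothesis.

These are results about exact determination. The sample set is not explicit, and I make no claim about efficient or stable reconstruction. Whether $O_s(N)$ predetermined samples suffice is not settled here for any $s\ge2$.

### Method

The main step counts the possible supports of an exponential sum.

**Theorem 4.** Let $k,M,Q$ be as in Theorem 2, and let $t\ge1$ be an integer. As $f$ ranges over nonzero sums with at most $k$ terms, at most $k^{O_s(t)}$ of the sets
$$\{(a,b)\in[M]^{2s}: f(a+Qb)\ne0\}$$
have density at most $t/k$ in $[M]^{2s}$.

The usual zero-pattern bound has exponent $O_s(k)$, the number of parameters of $f$. We show that a sum whose support has density $t/k$ can be described by only $O_s(t)$ parameters.

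Section 2 splits the sum into pieces whose nodes have roots of unity as coordinates. Sections 3 and 4 reconstruct these pieces from $O_s(k)$ auxiliary values, of which only $O_s(t)$ are nonzero. Section 5 uses heights over function fields to count the supports that this reconstruction can produce.

**Conventions.** Put
$$d=2s,\qquad M=k^{10},\qquad H=k^8,\qquad \Omega=[M]^d.$$
All implied constants depend only on $d$, and $k$ is sufficiently large in terms of $d$. For a sum $F$ on $\mathbb Z^d$, its *support* is $\{a\in\Omega:F(a)\neq0\}$, and $\delta(F)$ is the density of that set in $\Omega$. Operations on nodes are coordinatewise. A node is *torsion* if all its coordinates are roots of unity, and *algebraic* if they all lie in $\overline{\mathbb Q}$.

## 2. Reduction to torsion nodes

**Lemma 5.** A nonzero sum $F$ on $\mathbb Z^d$ with $\kappa\le k$ terms has $\delta(F)\ge1/(2\kappa)$.

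*Proof.* The monomials with exponents in $[k]^d$ interpolate at the nodes. Hence some $B\subset[k]^d$ of size $\kappa$ makes the matrix $(x^b)_{x,b}$ invertible. It follows that $F$ does not vanish identically on any translate of $B$. At least $(M-k)^d\ge M^d/2$ translates lie in $\Omega$, and each point belongs to at most $\kappa$ of them. ∎

Call two nodes equivalent if their quotient is algebraic. Choose a node $\omega_i$ from each class of nodes of $F$, and write
$$F(a)=\sum_{i=1}^g\omega_i^a\,G_i(a),\tag{1}$$
where each $G_i$ has algebraic nodes. The next lemma uses the Wronskian method of Zannier [10].

**Lemma 6.** If $F$ has at most $k$ terms, then $\delta(G_i)\le\delta(F)+k^2/M$ for every $i$.

*Proof.* Call $a\in\mathbb Z^d$ exceptional if $F(a)=0$ but some $G_i(a)\ne0$. By the Schwartz–Zippel lemma, it suffices to find a nonzero polynomial of degree at most $k^2$ that vanishes at all exceptional points.

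For $i\neq j$, some coordinate of $\omega_i/\omega_j$ is transcendental. Choose a derivation $\partial$ of the field $\mathbb C$ that kills none of these finitely many numbers. One exists for each number separately, and a generic linear combination works for all. Then $\partial$ kills $\overline{\mathbb Q}$, and the vectors $\lambda_i=\partial\omega_i/\omega_i$ are distinct.

Let $\beta_{i1},\dots,\beta_{im_i}$ be a basis, over the field $\ker\partial$, of the span of the coefficients of $G_i$. Put $m=\sum m_i\le k$. At an exceptional point $a$, the $m$ numbers $\omega_i^a\beta_{il}$ are linearly dependent over $\ker\partial$. Their Wronskian therefore vanishes, which gives
$$\Psi(a):=\det\big((\partial+\lambda_i\cdot a)^j\beta_{il}\big)_{0\le j<m,\ (i,l)}=0.$$
If the coordinates of $a$ are treated as indeterminates killed by $\partial$, then $\Psi$ is a polynomial of degree at most $k^2$. It remains to prove $\Psi\ne0$.

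Choose $a_0\in\mathbb Z^d$ such that the numbers $\mu_i=\lambda_i\cdot a_0$ are distinct. Suppose $\Psi(\tau a_0)=0$ identically in $\tau$. Then there are $p_j\in\mathbb C[\tau]$, not all zero, such that for each $i$ the operator
$$\mathcal L_i=\sum_{j<m}p_j(\tau)(\partial+\mu_i\tau)^j$$
kills every $\beta_{il}$.

Filter the ring of these operators by total degree in $\tau$ and $\partial$. Its associated graded ring is the commutative ring $\mathbb C[\tau,\xi]$. Let $\Sigma(\tau,\xi)\neq0$ be the leading form of $\sum p_j(\tau)\xi^j$. The leading form of $\mathcal L_i$ is then $\Sigma(\tau,\xi+\mu_i\tau)$.

For fixed $i$, the $\beta_{il}$ have nonzero Wronskian. So they are killed by a monic operator $R_i\in\mathbb C[\partial]$ of order $m_i$, and by no nonzero operator of smaller order. Division with remainder shows that $R_i$ is a right factor of $\mathcal L_i$. Taking leading forms gives $(\xi-\mu_i\tau)^{m_i}\mid\Sigma$ for every $i$. This contradicts $\deg_\xi\Sigma<m$. ∎

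Call a nonzero sum $F$ on $\mathbb Z^d$ with at most $k$ terms *admissible* if

- every $G_i$ in (1) has torsion nodes, and
- the field $L$ generated by the coefficients and node coordinates of $F$ satisfies $[L\cap\overline{\mathbb Q}:\mathbb Q]\le(dM)^{(d+1)k}$.

**Lemma 7.** For all but finitely many positive integers $Q$, the following holds. For every nonzero sum $f$ on $\mathbb Z^s$ with at most $k$ terms, the function $(a,b)\mapsto f(a+Qb)$ has the same support as some admissible sum.

*Proof.* For $\kappa\le k$ and $S\subset\Omega$, define $V_{\kappa,S}\subset\mathbb C^{(d+1)\kappa}$ by the equations
$$\sum_{j=1}^\kappa c_jz_j^a=0\qquad(a\in\Omega\setminus S).$$
These equations have rational coefficients and degree at most $dM$. By Bézout's inequality [7], $V_{\kappa,S}$ has at most $(dM)^{(d+1)k}$ irreducible components.

Whenever a quotient $z_i/z_j$ is a constant rational map to $(\mathbb C^*)^d$ on a component of some $V_{\kappa,S}$, record its value. This produces a finite set $\mathcal E$ independent of $Q$. A pair $(\alpha,\beta)\in\mathcal E$ with $\alpha\in(\mathbb C^*)^s$ non-torsion satisfies $\beta=\alpha^Q$ for at most one $Q$. Exclude these finitely many values of $Q$.

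The sum $f(a+Qb)$ has the distinct nodes $(x,x^Q)$. If it has $\kappa$ terms and support $S$, it gives a point on a component $Z$ of $V_{\kappa,S}$. Choose a complex point of $Z$ that is generic over $\overline{\mathbb Q}$, and let $F$ be the corresponding sum.

Every polynomial over $\overline{\mathbb Q}$ that is nonzero at the original point is nonzero at the generic point. So $F$ has $\kappa$ distinct nodes in $(\mathbb C^*)^d$, nonzero coefficients, and support exactly $S$.

If a quotient of two nodes of $F$ is algebraic, then that quotient is constant on $Z$. It therefore belongs to $\mathcal E$. Evaluating it at the original point shows that it has the form $(\alpha,\alpha^Q)$, so it is torsion.

Finally, $[L\cap\overline{\mathbb Q}:\mathbb Q]$ is the number of Galois conjugates of $Z$. Each conjugate is a component of $V_{\kappa,S}$, which gives the required bound. ∎

## 3. Recovering a sum with torsion nodes

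We repeatedly isolate most terms at random and subtract them, as in sparse Fourier algorithms such as [6]. Here the isolation is exact and uses Hankel matrices.

### 3.1. Visible terms

In this subsection, $\mathbb K$ is any algebraically closed field. Put
$$E=\{0,e_1,\dots,e_d,He_1,\dots,He_d\}.$$
For a finite set $B\subset\mathbb N_0^d$ and a function $u:B+B+E\to\mathbb K$, define
$$U_e=\big(u(b+b'+e)\big)_{b,b'\in B},\qquad \nu(x)=(x^b)_{b\in B}.$$
A term $(x,c)\in(\mathbb K^*)^d\times\mathbb K^*$ is *visible in $u$* if there is $p\in\mathbb K^B$ such that
$$\nu(x)^{\mathsf T}p=1,\qquad U_ep=c\,x^e\nu(x)\quad(e\in E).\tag{2}$$

A point $x$ of a finite set $X$ is *isolated by $B$* if some polynomial with exponents in $B$ equals $1$ at $x$ and $0$ on $X\setminus\{x\}$.

A *top minor* of a matrix is a nonzero minor whose size equals the rank. For rank zero it is $1$. Ranks of matrices depending on $\lambda$ are taken over $\mathbb K(\lambda)$.

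**Lemma 8.**

(a) Distinct visible terms have distinct nodes, and there are at most $\operatorname{rank}U_0$ of them.

(b) Suppose $u$ is the restriction of a sum with node set $X$. Then every term whose node is isolated by $B$ is visible, and there are at most $|X|$ visible terms.

(c) With products and sums taken over the visible terms,

- $\prod(x^e-\lambda)$ divides every top minor of $U_e-\lambda U_0$;
- $\prod(c-\lambda)$ divides every top minor of $U_0-\lambda\sum\nu(x)\nu(x)^{\mathsf T}$.

*Proof.* Let $(x,c,p)$ and $(x',c',p')$ satisfy (2). Symmetry of $U_e$ gives
$$c\,x^e\,\nu(x)^{\mathsf T}p'=c'\,x'^e\,\nu(x')^{\mathsf T}p.$$
If $x=x'$, then $c=c'$. Otherwise, comparing $e=0$ with $e=e_1,\dots,e_d$ shows that both sides vanish.

For any finite list of distinct visible terms, let $V$ and $\Pi$ have the columns $\nu(x)$ and $p$, respectively. Then $V^{\mathsf T}\Pi=I$ and $\Pi^{\mathsf T}U_0\Pi=\operatorname{diag}(c)$. This proves (a).

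For (b), take $p$ to be the coefficient vector of an isolating polynomial, and note that $\operatorname{rank}U_0\le|X|$.

For (c), use all the visible terms. Each pencil $\mathcal A$ in (c) is symmetric and satisfies $\mathcal A\Pi=V\Lambda$. Here $\Lambda$ is $\operatorname{diag}(c(x^e-\lambda))$ or $\operatorname{diag}(c-\lambda)$, respectively. In a basis consisting of the columns of $\Pi$ and a basis of $\ker V^{\mathsf T}$, the form $\mathcal A$ becomes $\Lambda\oplus\mathcal A'$. Every top minor of this block matrix is divisible by $\det\Lambda$. The change of basis does not involve $\lambda$, so Cauchy–Binet gives the same conclusion for $\mathcal A$. ∎

### 3.2. A random progression isolates most torsion nodes

**Lemma 9.** Let $X\subset(\mathbb C^*)^d$ consist of at most $k$ torsion points. Let $2\le n\le k$ and $r\ge d+2$. Choose $v_1,\dots,v_r$ independently and uniformly from $[H]^d$, and put
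$$P=\Big\{\sum_{i=1}^r m_iv_i:m_i\in[n]\Big\},\qquad B=P+P.$$
Then the set $Y$ of points of $X$ not isolated by $B$ satisfies
$$\mathbb E|Y|\le2|X|\Big(|X|(2/n)^r+3^{d+2}(0.7)^r\Big).$$

*Proof.* Isolation is unchanged when $X$ is replaced by a Galois conjugate. We first choose a conjugate such that, for $v$ uniform in $[H]^d$,
$$\big|\mathbb E\,(x/y)^{mv}\big|\le\frac1{10n}
\quad\text{whenever }x,y\in X,\ |m|<n,\ (x/y)^m\ne1.\tag{3}$$

For each such triple with $m>0$, choose a coordinate $\zeta\ne1$ of $(x/y)^m$. There are at most $k^3$ triples. If $\zeta$ has order $q$, a random Galois conjugation sends it to a uniform primitive $q$-th root of unity $e^{2\pi i\phi}$.

Let $\operatorname{pr}(q)$ be the number of distinct prime factors of $q$. The number of integers in $[1,\varepsilon q]$ coprime to $q$ is zero if $q<1/\varepsilon$. It is always at most $\varepsilon\varphi(q)+2^{\operatorname{pr}(q)}$. Moreover,
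$$\frac{2^{\operatorname{pr}(q)}\sqrt q}{\varphi(q)}\le\prod_{p\mid q}\frac{2\sqrt p}{p-1}<6.$$
So $\phi$ lies within $\varepsilon$ of an integer with probability at most $14\sqrt\varepsilon$. For $\varepsilon=(15k^3)^{-2}$, some conjugation avoids all these events. Summing a geometric series then bounds the left side of (3) by $1/(2H\varepsilon)\le1/(10k)$.

Now consider the Gram matrix
$$\mathcal G_{xy}=\prod_{i=1}^r\Big(\frac1n\sum_{m\in[n]}(x/y)^{mv_i}\Big).$$
It is Hermitian, has unit diagonal, and has the same rank as $(x^b)_{x\in X,\,b\in P}$.

A point is isolated exactly when every relation $\sum_x\gamma_x\nu(x)=0$ has zero coefficient at that point. Hence a generic relation is supported exactly on $Y$. Since $B=P+P$, the vectors $(y^b)_{y\in Y}$ with $b\in P$ span a totally isotropic subspace for the nondegenerate form $\sum_{y\in Y}\gamma_y\xi_y\xi'_y$. This subspace has dimension at most $|Y|/2$. Therefore
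$$\frac{|Y|}2\le\dim\ker\mathcal G\le\operatorname{tr}\big((\mathcal G-I)^2\big)=\sum_{x\ne y}|\mathcal G_{xy}|^2.\tag{4}$$

Suppose $x/y$ has order $q\ge2$. Let $\pi_q$ be the probability that two independent uniform elements of $[n]$ are congruent modulo $q$. By (3) and independence,
$$\mathbb E|\mathcal G_{xy}|^2\le\Big(\pi_q+\frac1{10n}\Big)^r.$$
If $q\ge n$, then $\pi_q=1/n$. If $q<n$, then $\pi_q\le\lceil n/q\rceil/n\le2/(q+1)$. There are at most $q^d$ points of order $q$, so for each $x$,
$$\sum_{y\ne x}\mathbb E|\mathcal G_{xy}|^2
\le|X|(2/n)^r+\sum_{q\ge2}q^d\Big(\frac{2.1}{q+1}\Big)^r
\le|X|(2/n)^r+3^{d+2}(0.7)^r.$$
Combining this with (4) proves the lemma. ∎

### 3.3. Peeling

Fix $j_0=j_0(d)$ such that
$$j_0^2\ge d+2,\qquad 3^{d+4}\sum_{j\ge j_0}(7/8)^{j^2}\le\tfrac14.$$
Given an integer $1\le\kappa\le k$, define
$$\kappa_{j_0}=\kappa,\qquad\kappa_{j+1}=(0.8)^{j^2}\kappa_j.$$
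The *rounds* are the indices $j\ge j_0$ with $\kappa_j\ge1$. They satisfy $j=O((\log k)^{1/3})$ and $\sum_j\kappa_j\le2\kappa$.

For each round, independently choose a set $B_j$ as in Lemma 9, with
$$r=j^2,\qquad n=n_j=\big\lceil3\kappa_j^{1/j^2}\big\rceil\le4\kappa_j^{1/j^2}.$$
Also choose a shift $w$ uniformly from $[\lceil M/2\rceil]^d$. Call these choices a *seed of size $\kappa$*. Put
$$D_j=B_j+B_j+E,\qquad D=\bigcup_jD_j,\qquad\alpha_j=4dj^2n_j.$$

We have $|D_j|\le(2d+1)16^{j^2}\kappa_j$, while $\log(\kappa/\kappa_j)$ grows cubically in $j$. Hence
$$\sum_j|D_j|=O(\kappa).\tag{5}$$
Every $a\in D_j$ satisfies $\|a\|_1\le\alpha_jH\le k^9$, so $w+D\subset\Omega$. Since $\sum j^{-2}$ converges,
$$\prod_j2\alpha_j^3\le k^{3\sum j^{-2}}\prod_j2(16dj^2)^3=k^{O(1)}.\tag{6}$$
The rank $r$ increases from round to round in order to obtain (6), which will control the growth of heights.

Let $G$ have $\kappa$ terms, all with torsion nodes. *Peeling* starts with the residual $G(w+\cdot)$. In round $j$, it finds the terms visible in the restriction of the residual to $D_j$, and subtracts those whose nodes are torsion. A visible term need not be a term of the residual. However, the residual always remains a sum with torsion nodes.

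Call the seed *good for $G$* if

- the residual entering round $j$ has at most $\kappa_j$ terms for every $j$, and the final residual is zero;
- the set $T=\{a\in D:G(w+a)\ne0\}$ has at most $C_1\kappa\,\delta(G)$ elements.

**Lemma 10.** For a suitable $C_1=C_1(d)$, a random seed is good for $G$ with probability at least $1/2$.

*Proof.* Condition on $w$ and the rounds before $j$. Suppose the residual has node set $X$ with $|X|\le\kappa_j$, and let $Y$ be the set of nodes not isolated by $B_j$.

By Lemma 8(b), the $|X|-|Y|$ isolated terms are removed, and at most $|Y|$ other terms are subtracted. So the next residual has at most $2|Y|$ terms. Lemma 9 gives
$$\mathbb E\,2|Y|\le4\kappa_j\big((2/3)^{j^2}+3^{d+2}(0.7)^{j^2}\big)\le3^{d+4}(0.7)^{j^2}\kappa_j.$$
By Markov's inequality, the next residual has more than $\kappa_{j+1}$ terms with probability at most $3^{d+4}(7/8)^{j^2}$. After the last round, $\kappa_{j+1}<1$. Thus the first condition fails with probability at most $1/4$.

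Averaging over $w$ for fixed $D$ gives $\mathbb E|T|\le2^d\delta(G)|D|$. By (5) and Markov's inequality, the second condition fails with probability at most $1/4$ when $C_1$ is large enough. ∎

## 4. An algebraic decoder

Being torsion is not an algebraic condition. We replace it by a comparison between a power and a Galois conjugate, a standard device in the study of torsion points (see [1]).

Fix a seed and an integer $\ell\ge2$. The *decoder* takes two arbitrary functions $u,u':D\to\mathbb K$ as its initial residuals. In round $j$ it does the following.

1. It finds the visible terms of both residuals on $D_j$.
2. It calls a visible term $(x,c)$ of the first and a visible term $(x',c')$ of the second *matched* if $x'=x^\ell$.
3. From each residual it subtracts, once each, those of its visible terms that have a match.

Its *output* is the sum of all terms subtracted from the first residual.

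**Lemma 11.** Let $F$ be admissible, with decomposition (1). For each $G_i$, fix a good seed, with shift $w_i$ and set $D^{(i)}$. Then there are a prime $\ell\le k^3$ and an automorphism $\sigma$ of $\mathbb C$ such that, for every $i$, the decoder with input
$$u_i=G_i(w_i+\cdot)|_{D^{(i)}},\qquad u_i'=\sigma\circ u_i$$
outputs $G_i(w_i+\cdot)$.

*Proof.* Let $\mathcal X$ be the set of nodes of all terms that are visible at some stage of peeling the $G_i$. Since the seeds are good, Lemma 8(b) gives $|\mathcal X|\le2k$.

Let $L$ be the field in the definition of admissibility. All residuals in the peeling take values in $L$. Indeed, if one does, then $\operatorname{Aut}(\mathbb C/L)$ permutes its visible terms and preserves the torsion ones, so the next residual does too. The same observation gives $[L(x):L]\le k$ for every $x\in\mathcal X$.

Suppose $x\in\mathcal X$ is torsion of order $q$. The minimal polynomial over $L$ of a primitive $q$-th root of unity has degree at most $k$, and its coefficients lie in $L\cap\overline{\mathbb Q}$. Hence
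$$2^{\operatorname{pr}(q)-1}\le\varphi(q)\le k(dM)^{(d+1)k},$$
so $\operatorname{pr}(q)=O(k\log k)$. Altogether, $O(k^2\log k)$ primes divide the order of some torsion point of $\mathcal X$.

For algebraic $x$, let $h_0(x)$ be the sum of the absolute logarithmic Weil heights of its coordinates. At most $4k^2$ numbers $\ell$ satisfy $\ell h_0(x)=h_0(y)$ for some algebraic $x,y\in\mathcal X$ with $h_0(x)>0$. Choose a prime $\ell\le k^3$ outside both exceptional sets.

Some automorphism of $\overline{\mathbb Q}$ sends every torsion $x\in\mathcal X$ to $x^\ell$. Extend it to an automorphism $\sigma$ of $\mathbb C$ that sends a transcendence basis of $L$ to a tuple algebraically independent over $L$. Then $\overline L\cap\sigma\overline L=\overline{\mathbb Q}$.

If $x,y\in\mathcal X$ and $x^\ell=\sigma y$, then $x$ and $y$ are algebraic and $\ell h_0(x)=h_0(y)$. The choice of $\ell$ forces both heights to vanish. By Kronecker's theorem, both nodes are torsion. Conversely, every torsion $x\in\mathcal X$ satisfies $x^\ell=\sigma x$.

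It follows by induction on the rounds that the second residual is the $\sigma$-conjugate of the first, and that the matched terms are exactly the visible terms with torsion nodes. So the decoder reproduces the peeling. ∎

## 5. Counting the outputs of the decoder

Fix positive integers $\kappa^{(1)},\dots,\kappa^{(g)}$ with sum at most $k$. Fix seeds of these sizes, subsets $T_i\subset D^{(i)}$, and an integer $2\le\ell\le k^3$. Put
$$\rho=dg+2\sum_i|T_i|.$$

A point $\theta\in\mathbb C^\rho$ specifies vectors $\omega_i\in\mathbb C^d$ and functions $u_i,u_i'$ on $D^{(i)}$ that vanish outside $T_i$. Let $\Gamma_i$ be the output of the decoder on $(u_i,u_i')$, and define
$$F_\theta(a)=\sum_{i=1}^g\omega_i^a\,\Gamma_i(a-w_i)\qquad(a\in\Omega).$$

**Proposition 12.** The functions $F_\theta$ have at most $k^{O(\rho)}$ distinct supports.

We prove the following statement, with $\Delta=k^{O(1)}$ independent of $W$ and $\rho$.

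> **(∗)** For every irreducible closed $W\subset\mathbb C^\rho$ of positive dimension, the support of $F_\theta$ is constant for $\theta\in W$ outside a union of codimension-one subvarieties of total degree at most $\Delta\deg W$.

To deduce the proposition, apply (∗) to $\mathbb C^\rho$, then to each exceptional subvariety, and continue down to points. The varieties obtained in codimension $i$ have total degree at most $\Delta^i$, and each contributes one support. The number of supports is therefore at most $\sum_{i=0}^\rho\Delta^i=k^{O(\rho)}$.

### 5.1. Heights

Fix $W$ and put $K=\mathbb C(W)$. In this section, $\theta$ now denotes the tuple of coordinate functions in $K$.

Let $\widetilde W$ be the normalization of the projective closure of $W$. Measure degrees on $\widetilde W$ using the pullback of the hyperplane class. For a tuple $\beta$ of elements of $K$, put
$$h(\beta)=\frac1{\deg W}\sum_Z\deg Z\cdot\max\big(0,\max_i(-\operatorname{ord}_Z\beta_i)\big),$$
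where $Z$ runs over the prime divisors of $\widetilde W$.

This is the usual function-field height. It extends to a Galois-invariant height on tuples in $\overline K$; see [2, Chapter 1]. The poles of $\theta$ are bounded by the hyperplane at infinity, so $h(\theta)\le1$. We use three standard properties, which follow from the product formula, the ultrametric inequality and Gauss's lemma.

**(H1)** For a nonzero scalar $\beta$ and $n\in\mathbb Z$, $h(\beta^n)=|n|h(\beta)$. For a tuple, $\max h(\beta_i)\le h(\beta)\le\sum h(\beta_i)$.

**(H2)** Suppose each entry of $\gamma$ is a polynomial over $\mathbb C$ in tuples $\beta^{(1)},\beta^{(2)},\dots$, of degree at most $N_i$ in $\beta^{(i)}$. Then $h(\gamma)\le\sum N_i\,h(\beta^{(i)})$.

**(H3)** The sum of the heights of the roots of a nonzero univariate polynomial, counted with multiplicity, is at most the height of its coefficient tuple.

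For every $\theta_0\in W$, evaluation at $\theta_0$ extends to a place $\wp:\overline K\to\mathbb C\cup\{\infty\}$, which we call a place *over* $\theta_0$. An element is a *unit at $\wp$* if its value is finite and nonzero. We need one more property.

**(H4)** Suppose $\beta\in\overline K^*$ has degree $n$ over $K$. Outside a union of codimension-one subvarieties of $W$ of total degree at most $2n\,h(\beta)\deg W$, the element $\beta$ is a unit at every place over every point.

To see this, note that the coefficient tuple of the monic minimal polynomial of $\beta$ has height at most $nh(\beta)$, by (H2). Remove from $W$ the images of the polar divisors of these coefficients. Their total degree is at most $nh(\beta)\deg W$. By normality, the coefficients are regular at every point of $\widetilde W$ above a remaining point. Every place over such a point is therefore finite on the coefficients, and hence on $\beta$. Repeating the argument for $1/\beta$ proves (H4).

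### 5.2. The decoder at the generic point

Run all the decoders over $\overline K$, with input given by $\theta$. Visibility and matching are Galois-invariant. Thus all residuals take values in $K$, as does $F_\theta$.

**Lemma 13.** All visible terms, residual values and values of $F_\theta$ in this run have height $k^{O(1)}$.

*Proof.* Follow either residual of any one decoder. Put
$$\eta_j=\sum\big(h(c)+Hh(x)\big),$$
summed over the terms visible in the rounds before $j$. Thus $\eta_{j_0}=0$.

In round $j$, the pencil $U_e-\lambda U_0$ is a sum of two parts. The first is a matrix linear in $\theta$. The second consists of one rank-one matrix
$$-c(x^e-\lambda)\nu(x)\nu(x)^{\mathsf T}$$
for each previously subtracted term.

For a square matrix $R$ of rank at most one,
$$\det(A+R)=\det A+\operatorname{tr}(\operatorname{adj}(A)R).$$
Consequently, every minor of the pencil has degree at most $1$ in each previous coefficient $c$, and degree at most $\alpha_jH$ in each previous node $x$. These bounds do not depend on the size of the minor. Its degree in $\theta$ is at most $|B_j|$. By (H2), its tuple of coefficients as a polynomial in $\lambda$ has height at most
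$$\epsilon_j:=|B_j|+\alpha_j\eta_j.$$

Apply Lemma 8(c) with $e=He_1,\dots,He_d$. By (H1) and (H3), the terms visible in round $j$ satisfy
$$H\sum h(x)\le d\,\epsilon_j.$$

The second pencil in Lemma 8(c) contains one further rank-one summand for each of these terms. The same argument therefore gives
$$\sum h(c)\le\epsilon_j+\alpha_jH\sum h(x)\le(1+d\alpha_j)\epsilon_j.$$
Hence
$$\eta_{j+1}\le\eta_j+(1+d+d\alpha_j)\epsilon_j\le2\alpha_j^3\big(\eta_j+|B_j|\big).$$
By (5) and (6), every $\eta_j$ is $k^{O(1)}$. The remaining assertions follow from (H1) and (H2). ∎

### 5.3. Specialization

Call an element of $\overline K$ *small* if its height and its degree over $K$ are both $k^{O(1)}$. We construct a set $\mathcal T$ of $k^{O(1)}$ nonzero small elements with the following property. If all of them are units at a place $\wp$ over $\theta_0$, then $\wp$ carries the generic run to the run at $\theta_0$.

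Consider a residual $u$ in one round of the generic run. Assume inductively that $\wp$ is finite on its values and that $\wp u$ is the corresponding residual at $\theta_0$. This holds initially.

*Candidate nodes.* For each $i\le d$, choose a top minor $m_i(\lambda)$ of $U_{e_i}-\lambda U_0$. Put its leading coefficient, its nonzero roots, and the nonzero differences of its roots into $\mathcal T$. Define
$$\mathcal R=\{x\in(\overline K^*)^d:m_i(x_i)=0\text{ for all }i\}.$$
This set has $O(k^d)$ points, each of degree $O(k^d)$ over $K$. Their coordinates are small by (H3).

Rank cannot increase under specialization. So $\wp m_i$ is a top minor of the specialized pencil, and its roots are the images of the roots of $m_i$. By Lemma 8(c), the visible nodes of $u$ lie in $\mathcal R$, and those of $\wp u$ lie in $\wp\mathcal R$. Moreover, $\wp$ maps $\mathcal R$ injectively into $(\mathbb C^*)^d$.

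*Visibility.* Stack the matrices $U_e$ into one matrix $\mathbf U$, and stack the vectors $x^e\nu(x)$ into $\mathbf n(x)$. By (2), the term $(x,c)$ is visible exactly when
$$\mathbf Uy=\mathbf n(x)\tag{7}$$
has a solution with $\nu(x)^{\mathsf T}y=1/c$. The number $\nu(x)^{\mathsf T}y$ does not depend on the solution, because two solutions $y,y'$ satisfy
$$\nu(x)^{\mathsf T}y=y'^{\mathsf T}U_0y=\nu(x)^{\mathsf T}y'.$$

Put a top minor of $\mathbf U$ into $\mathcal T$. For every $x\in\mathcal R$, add a top minor of $(\mathbf U\mid\mathbf n(x))$. If (7) is solvable and $\nu(x)^{\mathsf T}y\ne0$, add this number as well.

Specialization now preserves both ranks, so it preserves solvability and unsolvability of (7). In the solvable case, Cramer's rule with the chosen minor gives a solution in $K(x)$ that is finite at $\wp$. Specialization also preserves whether $\nu(x)^{\mathsf T}y$ vanishes. Therefore $\wp$ maps the visible terms of $u$ bijectively onto those of $\wp u$.

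*Matching.* For visible nodes $x,x'$ of the two residuals, add the nonzero coordinates of $x'-x^\ell$ to $\mathcal T$. Then $\wp$ preserves matching and non-matching. This completes the induction to the next round.

*Support.* Finally, add all the nonzero values $F_\theta(a)$, $a\in\Omega$. Then $F_{\theta_0}$ has the same support as the generic $F_\theta$.

We have added $k^{O(1)}$ elements in total. They are small by Lemma 13, (H1)–(H3), and the degree bound for points of $\mathcal R$. Applying (H4) to each of them proves (∗), and hence Proposition 12. ∎

## 6. Proofs of the main results

**Proof of Theorem 4.** Choose $Q$ as in Lemma 7. For each support to be counted, choose one admissible sum $F$ with that support. Let $\mathcal F$ be the resulting finite family.

Write $F\in\mathcal F$ as in (1), and let $\kappa^{(i)}$ be the number of terms of $G_i$. Lemmas 5 and 6 give
$$\frac1{2\kappa^{(i)}}\le\delta(G_i)\le\frac tk+\frac{k^2}M\le\frac{2t}k.$$
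Hence $\kappa^{(i)}\ge k/(4t)$, and so $g\le4t$. There are $k^{O(t)}$ possible lists $(\kappa^{(1)},\dots,\kappa^{(g)})$. Fix one, and let $\mathcal F'$ be the corresponding subfamily.

Choose independent seeds of these sizes. For each $F\in\mathcal F'$, Lemma 10 shows that all the seeds are good with probability at least $2^{-4t}$. So some fixed choice of seeds is good for at least $2^{-4t}|\mathcal F'|$ members of $\mathcal F'$.

For each such member, the sets $T_i$ of nonzero positions satisfy
$$\sum_i|T_i|\le C_1\sum_i\kappa^{(i)}\delta(G_i)\le2C_1t.$$
By (5), there are $k^{O(t)}$ choices for these sets. The inputs $u_i$ and $\sigma\circ u_i$ in Lemma 11 both vanish outside $T_i$. That lemma therefore shows that $F=F_\theta$ on $\Omega$, for some $\ell\le k^3$ and some $\theta\in\mathbb C^\rho$ with
$$\rho\le4dt+4C_1t.$$

For each choice of $\ell$ and the $T_i$, Proposition 12 allows $k^{O(t)}$ supports. Thus $2^{-4t}|\mathcal F'|\le k^{O(t)}$. Summing over the lists gives $|\mathcal F|\le k^{O(t)}$. ∎

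**Proof of Theorem 2.** Write the bound in Theorem 4 as $k^{C_0t}$, with $C_0\ge1$.

Consider a support of density $\delta$, and put $t=\lceil\delta k\rceil$. Lemma 5 gives $\delta\ge1/(2k)$, and hence $\delta\ge t/(2k)$. By Chernoff's inequality, the probability that at most $m/(4k)$ of the pairs $(a_i,b_i)$ lie in this support is at most
$$e^{-\delta m/8}\le e^{-tm/(16k)}.$$
For $m\ge32C_0k\log k$, the total failure probability is at most
$$\sum_{t\ge1}k^{C_0t}e^{-tm/(16k)}\le\sum_{t\ge1}e^{-tm/(32k)}\le2e^{-m/(32k)}.\qquad∎$$

**Proof of Theorem 1.** Apply Theorem 2 with $k=\max(2N,k_0)$, where $k_0=k_0(s)$ is sufficiently large, and $m=\lceil Ck\log k\rceil$. Let $A=\{a_i+Qb_i\}$ for a successful choice. The difference of two distinct sums with at most $N$ terms is a nonzero sum with at most $k$ terms. It therefore cannot vanish on $A$. ∎

**Proof of Corollary 3.** For each nonempty $I\subset\{1,\dots,s\}$, take a set given by Theorem 1 in the coordinates $I$. Translate it so that these coordinates are all positive, which preserves its uniqueness property. Set the other coordinates to zero, and call the result $A_I$. Put $A_\emptyset=\{0\}$ and $A=\bigcup_IA_I$.

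If interpolation fails, there is a nonempty $X\subset\mathbb C^s$ with $|X|\le N$, and there are nonzero coefficients $c_x$, such that $\sum_{x\in X}c_xx^a=0$ for all $a\in A$. Choose $I$ maximal among the sets $\{i:x_i\ne0\}$, $x\in X$. For $a\in A_I$, only the points whose nonzero coordinates are exactly $I$ contribute. They form a nonzero exponential sum in the variables $I$ that vanishes on $A_I$, a contradiction. ∎

**Sharpness of Theorem 2.** The indicator of a residue class of the first coordinate modulo $k$ is an exponential sum with $k$ terms. Among any $m$ sample points, some class contains at most $m/k$. So the bound $m/(4k)$ is optimal up to the factor $4$.

Now draw $m\le\frac18k\log k$ points independently from any distribution on $\mathbb Z^s$, with $k\ge4$. At least $k/2$ classes have probability at most $2/k$. Each of these is missed with probability at least
$$(1-2/k)^m\ge k^{-1/2}.$$
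The events that different classes are missed are pairwise nonpositively correlated. By Chebyshev's inequality, some class is missed with probability at least $1-2/\sqrt k$. In that event, a nonzero $k$-term sum vanishes at every sample point. Hence independent, identically distributed sampling requires order $k\log k$ points.
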